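\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-Up}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\bk}{\bar k}
\newcommand{\eps}{\varepsilon}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\title{Involutions in the birational groups of geometrically rational surfaces}
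\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the geometrically rational surfaces over a perfect field whose birational involutions generate a subgroup of finite index in the group of all birational transformations. Every such surface with a rational point has this property.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective surface $S$ over a field $k$ is \emph{geometrically rational} if it becomes birational to the plane over an algebraic closure of $k$. Quadrics and cubic surfaces in $\PP^3$ are examples, and so are the smooth models of the surfaces $y^2-a(x)z^2=b(x)$. The group $\Bir_k(S)$ of birational transformations of $S$ is a twisted form of the plane Cremona group, and it depends strongly on the arithmetic of $S$. Its most classical elements are involutions. For instance, the projection of a cubic surface from a rational point has degree $2$, and one can exchange its two sheets.

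Let $\Inv_k(S)$ be the subgroup of $\Bir_k(S)$ generated by all involutions. Lamy and Schneider proved that $\Inv_k(\PP^2)=\Bir_k(\PP^2)$ when $k$ is perfect \cite[Theorem 1.1]{LS}. We ask how far involutions go towards generating $\Bir_k(S)$ when $S$ is not rational over $k$. The group $\Bir_k(S)$ can be cyclic of order $6$ (Remark~\ref{r:six}), so the natural question is whether $\Inv_k(S)$ has finite index.

The answer involves the \emph{index} $\ind(S)$, the greatest common divisor of the degrees of the closed points of $S$. It is a birational invariant, equal to $1$, $2$, $3$, $4$ or $6$. We call $S$ \emph{exceptional} if $\ind(S)=4$ and $S$ is birational to a conic bundle $X$ with $K_X^2=4$ that has Picard rank $2$ over $k$ and over every quadratic extension of $k$. Such surfaces exist (Example~\ref{e:generic}). Our main result is the following trichotomy.

\begin{theorem}\label{t:main}
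Let $S$ be a geometrically rational surface over a perfect field $k$.
\begin{enumerate}
\item If $\ind(S)$ is prime to $3$ and $S$ is not exceptional, then $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
\item If $S$ is exceptional, then $\Bir_k(S)/\Inv_k(S)$ surjects onto a free group of infinite rank.
\item If $3$ divides $\ind(S)$, then $\Bir_k(S)$ contains no involution. It is finite if $S$ is birational to a cubic surface of Picard rank $1$, and infinite otherwise.
\end{enumerate}
\end{theorem}

Every exceptional surface is birational to a quartic Del Pezzo surface. Over a number field these have index at most $2$, by a theorem of Creutz and Viray \cite{CV}. So we obtain:

\begin{corollary}
Assume that $S$ has a rational point, or that $k$ is a number field and $\ind(S)$ is prime to $3$. Then $\Inv_k(S)$ has finite index in $\Bir_k(S)$. In particular the abelianization of $\Bir_k(S)$ has finite exponent, and $\Bir_k(S)$ does not surject onto $\Z$.
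\end{corollary}

Several cases of the theorem were known. For rational surfaces we use the theorem of Lamy and Schneider as it stands. For Del Pezzo surfaces of Picard rank $1$ and degree at most $3$, and for conic bundles of degree at most $2$, assertion (1) follows quickly from the work of Manin and Iskovskikh \cite{Man,Isk96}. Shramov showed that non-trivial Severi--Brauer surfaces in characteristic zero have no birational involution \cite{Shr}; we include a short proof of (3) in order to have a complete statement. Free quotients of $\Bir_k(S)$ were constructed by Blanc, Schneider and Yasinsky for Severi--Brauer surfaces \cite{BSY}, and by Kurz and Yasinsky for sextic Del Pezzo surfaces of index $3$ \cite{KY}. The birational models of Del Pezzo surfaces of degrees $8$, $6$ and $4$ were described in \cite{Tre,KY,ST}.

To our knowledge, assertion (2) and the remaining cases of (1) are new. In contrast with the examples of \cite{BSY,KY}, exceptional surfaces carry many involutions, and their minimal models are not toric.

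Here is the plan of the proof. We let $\Inv_k(S)$ act on the Del Pezzo models of $S$, or on its conic bundle structures, and we count the orbits. By the Sarkisov program, recalled in Section~\ref{s:links}, this comes down to comparing two links that start from the same model or from the same conic bundle structure. As in \cite{LS}, Geiser involutions on surfaces of Picard rank greater than $2$ are used for the comparison. Here we allow weak Del Pezzo surfaces, so that no special treatment of small fields is needed.

The main difficulty is that two models of a conic bundle may differ by arbitrarily many elementary transformations. In Section~\ref{s:conic} we apply the Riemann--Roch theorem in the quaternion algebra of the generic fiber, in the manner of Witt \cite{Wit}, to bring two models close to each other. The free quotient comes from the relations between links, following the method of \cite{LZ,BLZ,BSY}. Section~\ref{s:dp} treats Del Pezzo surfaces and concludes the proof.

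\section{Sarkisov links}\label{s:links}

We first reduce assertion (1) of the theorem to a count of orbits. Then we recall the classification of links, and describe two sources of involutions.

\subsection{Models and pencils}

The field $k$ is perfect, with algebraic closure $\bk$ and Galois group $\Gamma$. Surfaces are smooth, projective and geometrically integral, and $S$ is a fixed geometrically rational surface. A \emph{$d$-point} is a closed point of degree $d$. The index of a surface can be computed on any dense open subset. On a smooth conic without rational point all closed points have even degree. Such a conic can exist only if $k$ is infinite and of characteristic $\ne2$.

A \emph{model} is a surface $X$ with a birational map $X\rat S$, up to isomorphisms compatible with these maps. Its \emph{degree} is $K_X^2$. A \emph{class} is a $\Gamma$-invariant element of $\Pic(X_{\bk})$ for some model $X$, identified with its pull-backs to higher models. The group $\Bir_k(S)$ acts on models and on classes. Two classes are \emph{equivalent}, written $A\sim A'$, if they lie in the same orbit of the normal subgroup $\Inv_k(S)$.

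A \emph{Mori model} is a model of one of the following two kinds.
\begin{itemize}
\item A Del Pezzo surface $X$ of Picard rank $1$. It is determined by the class $-K_X$, whose stabilizer is $\Aut_k(X)$.
\item A \emph{conic bundle} $X\to B$, where $B$ is a smooth conic and $X$ has Picard rank $2$. The class $F$ of a geometric fiber is called a \emph{pencil}.
\end{itemize}
A conic bundle has $r=8-K_X^2$ singular geometric fibers, lying over a divisor $\Delta\subset B$. The two components of each of them are exchanged by some element of $\Gamma$. So if $r>0$, every class on $X$ has even intersection with $F$.

We shall use the next two elementary remarks repeatedly.

\begin{lemma}\label{l:criterion}
Let $A$ be a class. Assume that the $\Bir_k(S)$-orbit of $A$ is finite modulo equivalence, and that $\Inv_k(S)$ contains a finite index subgroup of the stabilizer of $A$. Then $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
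\end{lemma}

\begin{proof}
The quotient group acts on a finite set with a finite stabilizer.
\end{proof}

\begin{lemma}\label{l:graph}
Let $\Inv_k(S)$ act on a graph, with connected quotient. Call two vertices \emph{close} if they are equivalent, or equivalent to two adjacent vertices. If any two neighbors of any vertex are close, then all vertices are close. If moreover the neighbors of a vertex lie in at most two orbits, then there are at most three orbits of vertices.
\end{lemma}

\begin{proof}
No two vertices of the quotient graph are at distance $2$, so this graph is complete.
\end{proof}

\subsection{The list of links}

We collect the results of Iskovskikh that we need; see \cite{Isk79} and \cite[\S\S2, 4]{Isk96}.

\begin{theorem}\label{t:links}
Any two Mori models are connected by a sequence of links of the following types.
\begin{itemize}
\item Type I: the blow-up of an $e$-point on a Del Pezzo surface of degree $n$, giving a conic bundle, with $(n,e)\in\{(9,1),(9,4),(8,2),(4,1)\}$. Type III is the inverse operation.
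\item Elementary transformations: the blow-up of a point on a smooth fiber of a conic bundle, with at most one component in each geometric fiber, followed by the contraction of the fiber.
\item Type II: the blow-up $Y$ of an $e$-point on a Del Pezzo surface of degree $n$, followed by the second contraction of the Del Pezzo surface $Y$. If $S$ is not rational, then both ends have degree $n$, and either $K_Y^2\le2$ or $(n,e)\in\{(9,3),(9,6),(8,4),(6,2),(6,3)\}$.
\item Type IV: the change of fibration on a Del Pezzo surface $Y$ with two conic bundle structures, where $K_Y^2\in\{8,4,2,1\}$.
\end{itemize}
Two conic bundles with the same pencil are connected by elementary transformations alone. There is no Mori model of degree $7$, and a conic bundle of degree $3$, $5$ or $6$ admits a link of type III. A Mori model is rational if it has degree $5$, or if it has degree at least $5$ and a rational point.
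\end{theorem}

A Del Pezzo surface of degree $9$ and of index prime to $3$ is the plane. So if $S$ is not rational and has index prime to $3$, all its Mori models belong to a single row of Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{ccl}
\toprule
Del Pezzo surfaces & Conic bundles & Treated in\\
\midrule
-- & degree $8$ & Proposition \ref{p:C8}\\
-- & degree $4$ & Propositions \ref{p:C4}, \ref{p:symmetric}, \ref{p:exceptional}\\
-- & degree $\le2$ & Proposition \ref{p:small}\\
degree $\le3$ & -- & Proposition \ref{p:small}\\
degree $4$ & degree $3$ & Proposition \ref{p:small}\\
degree $8$ & degree $6$ & Proposition \ref{p:D8}\\
degree $6$ & -- & Proposition \ref{p:D6}\\
\bottomrule
\end{tabular}
\medskip
\caption{Mori models of non-rational surfaces of index prime to $3$}\label{tab}
\end{table}

\subsection{Two sources of involutions}

In a link of type II or IV with $K_Y^2\le2$, the Geiser or Bertini involution of $Y$ acts as $-1$ on $K_Y^\perp$. Hence it exchanges the two ends of the link, which are therefore equivalent. We need the following variant, where $-K_Y$ need not be ample.

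\begin{lemma}\label{l:geiser}
Let $Y$ be a model with $-K_Y$ nef and $K_Y^2=2$. Let $A$ be a nef class on $Y$, and set $m=-K_Y\cdot A$ and $A^*=-mK_Y-A$.
\begin{enumerate}
\item If $A^*$ is nef and $A$ is not proportional to $K_Y$, then $A\sim A^*$.
\item If $k$ has characteristic $\ne2$, there is an involution $\gamma\in\Aut_k(Y)$ such that $A^*-\gamma A$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
The system $|-K_Y|$ defines a morphism $\varphi\colon Y\to\PP^2$ of degree $2$, which contracts exactly the $(-2)$-curves \cite{Dem}. Assume that $\varphi$ is separable. Its deck transformation is an involution $\gamma\in\Aut_k(Y)$, and
\[
R=\varphi^*\varphi_*A-A-\gamma A=A^*-\gamma A
\]
is supported on the $(-2)$-curves. For each such curve $C$ we have $R\cdot C=-(A+\gamma A)\cdot C\le0$. So $R$ is effective by the negativity lemma, which proves (2).

In (1), the nef classes $A$ and $A^*$ have sum $-mK_Y$, so $A$ is orthogonal to all $(-2)$-curves. If $\varphi$ were inseparable, these curves and $K_Y$ would span $\Pic(Y_{\bk})\otimes\Q$, and $A$ would be proportional to $K_Y$. So $\gamma$ exists. Now $R$ is orthogonal to all $(-2)$-curves, hence zero.
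\end{proof}

The second source is the automorphism group of a quartic Del Pezzo surface. The following facts hold in every characteristic; see \cite[\S3]{DD} and \cite{ST}.

\begin{setup}\label{s:quartic}
Let $Y$ be a Del Pezzo surface of degree $4$. The lattice $K_Y^\perp\subset\Pic(Y_{\bk})$ is of type $D_5$, with roots $\pm\eps_i\pm\eps_j$, where $\eps_i\cdot\eps_j=-\delta_{ij}$. The ten classes of conics are $-K_Y/2\pm\eps_i$, and the five indices correspond to the singular quadrics containing $Y\subset\PP^4$. The sixteen lines are
\[
-K_Y/4+\tfrac12(\pm\eps_1\pm\dots\pm\eps_5),
\]
with a fixed parity of the number of minus signs. The group $\Gamma$ acts by signed permutations of the $\eps_i$.

For $I\subset\{1,\dots,5\}$ of even size, there is a unique automorphism $s_I$ of $Y_{\bk}$ that changes the sign of $\eps_i$ for $i\in I$ and fixes the other $\eps_i$. By uniqueness $s_I^2=1$, and $s_I$ is defined over $k$ if and only if $I$ is $\Gamma$-stable.

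Finally, $Y_{\bk}$ is the blow-up of the plane at five points of a smooth conic. The resulting set of five points of $\PP^1$, up to projective equivalence, is a complete invariant of $Y_{\bk}$. If this set has no non-trivial symmetry, the $s_I$ are the only automorphisms of $Y_{\bk}$.
\end{setup}

\section{Conic bundles}\label{s:conic}

This section contains the main part of the argument. After describing the stabilizer of a pencil, we bound the distance between two conic bundles modulo this stabilizer. We then treat the degrees $8$ and $4$.

\subsection{The generic fiber}

Let $F$ be a pencil, with base $B$. Its generic fiber is the conic of a quaternion algebra $Q$ over $k(B)$. If $r>0$ there is no section, so $Q$ is a division algebra. The stabilizer of $F$ acts on $B$ with kernel $Q^*/k(B)^*$. The following statement is classical; compare with the use of the Cartan--Dieudonn\'e theorem in \cite{LS}.

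\begin{lemma}\label{l:quaternion}
For a quaternion algebra $Q$ over any field $K$, the group $Q^*/K^*$ is generated by involutions. Consequently, for a pencil with $r\ge3$, the group $\Inv_k(S)$ contains a finite index subgroup of the stabilizer.
\end{lemma}

\begin{proof}
Let $u\in Q^*$. The elements $j$ with $\Trd(j)=\Trd(ju)=0$ form a space of dimension at least $2$. On the elements of trace zero the reduced norm defines a smooth conic, which contains no line. So we can choose $j$ invertible. Then $j^2$ and $(ju)^2$ are central, and $u=j^{-1}(ju)$.

For the last assertion, note that the stabilizer preserves $\Delta$, so it acts on $B$ through a finite group.
\end{proof}

\subsection{Bringing two models close to each other}

Let $X$ and $X'$ be two conic bundles with pencil $F$. By Tsen's theorem $Q\otimes_k\bk=\End(W)$, where $W$ has dimension $2$ over $\bk(B)$. For $b\in B(\bk)$, consider the tree of homothety classes of $\mathcal O_b$-lattices in $W$. Its vertices are the models of the generic fiber that are $\PP^1$-bundles near $b$, and its edges are the elementary transformations.

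If $b\notin\Delta$, then $X$ and $X'$ give two vertices, at some distance $d_b$. If $b\in\Delta$, then contracting either component of the fiber gives two adjacent vertices. They are the same for $X$ and $X'$, and we set $d_b=0$. The \emph{distance} between the two models is
\[
d=d(X,X')=\sum_{b\in B(\bk)}d_b.
\]
It is additive modulo $2$.

Let $Y$ be the minimal resolution of $X\rat X'$. Its fiber over $b\notin\Delta$ is a reduced chain $C_0+\dots+C_{d_b}$. The curve $C_i$ has discrepancy $i$ over $X$ and $d_b-i$ over $X'$. Therefore
\begin{equation}\label{eq:K}
K_Y^2=K_X^2-d,\qquad K_X+K_{X'}=2K_Y-dF.
\end{equation}

\begin{lemma}\label{l:RR}
Assume that $Q$ is a division algebra. Let $D$ be a divisor on $B$, defined over $k$, and set $e=d(X,X')+2\deg D$. There is a $k$-subspace $V\subset Q$ with $\dim V\ge 2e+4-r$, and for each non-zero $u\in V$ an effective divisor $z(u)$ of degree $e$ on $B$, such that:
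\begin{enumerate}
\item The distance $d(X,uX')$ is at most the degree of $z(u)|_{B\setminus\Delta}$, and has the same parity.
\item For each closed point $b$ of $\Delta$, the set $V_b=\{u: z(u)\ge b\}\cup\{0\}$ is a subspace of codimension at most $2\deg b$ in $V$. Moreover, $z(u)\ge2b$ on a subspace of codimension at most $2\deg b$ in $V_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in B(\bk)$, with uniformizer $t$, let $\Lambda_b\subset\End(W)$ be the ring of endomorphisms preserving the lattice, or the two lattices, attached to $X$. Define $\Lambda'_b$ in the same way from $X'$. Contracting one component in each singular fiber of $X_{\bk}$ gives a bundle $\PP(\mathcal E)$. The $\Lambda_b$ form a subsheaf $\Lambda$ of colength $r$ in $\mathcal{E}nd(\mathcal E)$, so $\deg\Lambda=-r$.

Let $M_b=\Lambda_b\Lambda'_b$ be the module spanned by the products. For $b\in\Delta$ we have $M_b=\Lambda_b$. For $b\notin\Delta$, represent the two vertices by $E=\langle e_1,e_2\rangle$ and $E'=\langle e_1,t^{d_b}e_2\rangle$. Multiplying matrices we find
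\[
M_b=\Hom(E',E)=\begin{pmatrix}\mathcal O_b&t^{-d_b}\mathcal O_b\\ \mathcal O_b&t^{-d_b}\mathcal O_b\end{pmatrix},
\]
which contains $\Lambda_b$ with colength $2d_b$. So the $M_b$ form a vector bundle $M$ of rank $4$ on $B_{\bk}\simeq\PP^1$, and $M(D)$ has degree $2e-r$. The construction is $\Gamma$-equivariant. Hence $H^0(M(D))=V\otimes\bk$ for a subspace $V\subset Q$, and Riemann--Roch gives $\dim V\ge2e+4-r$.

A non-zero $u\in V$ is invertible, and we set
\[
z(u)=\operatorname{div}(\Nrd u)+2D+\sum d_b\,b.
\]
For $b\notin\Delta$, the coefficient of $b$ is the length of $E/t^{D_b}uE'$. This length exceeds the distance between $E$ and $uE'$ by an even non-negative integer, which proves (1).

For $b\in\Delta$, we can write
\[
t^{D_b}u=\begin{pmatrix}\alpha&\beta\\ t\gamma&\delta\end{pmatrix},\qquad \alpha,\beta,\gamma,\delta\in\mathcal O_b,
\]
and the coefficient of $b$ is the order of $\alpha\delta-t\beta\gamma$. The equations $\alpha(b)=0$ and $\delta(b)=0$ define the two maximal two-sided ideals of $\Lambda_b$. An element of $\Gamma$ that exchanges the two components of the fiber exchanges these ideals, and it fixes $u$. So the coefficient is positive if and only if $\alpha(b)=\delta(b)=0$. It is at least $2$ if in addition $\beta(b)=\gamma(b)=0$. This proves (2).
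\end{proof}

\begin{corollary}\label{c:C6}
If $r=2$ and $S$ is not rational, then $Q^*$ acts transitively on the conic bundles with pencil $F$.
\end{corollary}

\begin{proof}
Assume $B\simeq\PP^1$, and choose $D$ with $e\in\{0,1\}$. Any non-zero $u\in V$ gives $d(X,uX')\le1$. Distance $1$ would give a rational point on $X$, which has degree $6$, and then $S$ would be rational. So $uX'=X$.

Assume that $B$ has no rational point. Then $d(X,X')$ is even, $\Delta$ is a $2$-point, and we can arrange $e\in\{0,2\}$. If $e=0$, take any non-zero $u\in V$. If $e=2$, then $\dim V_\Delta\ge6-4$, and we take a non-zero $u\in V_\Delta$. In both cases $z(u)$ is supported on $\Delta$, so $uX'=X$.
\end{proof}

From now on we call two pencils \emph{adjacent} if they are related by a link of type IV. In the first two rows of Table~\ref{tab}, the resulting graph of pencils is connected.

\subsection{Degree 8}

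The triangle of conics in the next proof is well known; see \cite{Kol,Tre}.

\begin{proposition}\label{p:C8}
If $S$ is not rational and is birational to a conic bundle of degree $8$, then $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
\end{proposition}

\begin{proof}
Let $F$ be a pencil with base $B$. We first check that $Q$ comes from a quaternion algebra over $k$. This is clear if $Q$ is split. Otherwise apply Lemma~\ref{l:RR} with $X=X'$ and $D=0$. Then $M=\Lambda$, so $V$ is a finite-dimensional division subalgebra of $Q$, with $\dim V\ge4$. Let $K$ be its center. If $K\ne k$, then $K(B)$ is a maximal subfield of $Q$. It commutes with $V$, hence contains $V$, and this forces $V=K$ and $\dim V=2$, a contradiction. So $V$ is central over $k$, and $Q=V\otimes_kk(B)$.

Thus $F$ has a model $B\times C$, with $C$ a conic. Its stabilizer is generated by $Q^*$ and $\Aut_k(B)$, so it lies in $\Inv_k(S)$ by Lemma~\ref{l:quaternion}.

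A neighbor of $F$ is the second pencil of a model $B\times C$. Two neighbors with isomorphic bases are in the same orbit of the stabilizer of $F$, so they are equivalent. The class $[C]\in\Br(k)$ maps to $[Q]$, and the kernel of $\Br(k)\to\Br(k(B))$ is $\{0,[B]\}$ \cite[\S5.4]{GS}. So the neighbors lie in at most two orbits.

Suppose that two neighbors $G$ and $G'$ have non-isomorphic bases $C$ and $C'$. Then $[B]\ne0$ and $[B]+[C]=[C']$. By Albert's theorem \cite[\S1.5]{GS}, the conics $B$ and $C$ split over a common quadratic extension. Choose a $2$-point of $B\times C$ that projects onto a $2$-point of each factor, and blow it up, with exceptional divisor $E$. We get a sextic Del Pezzo surface with three pencils $F$, $G$ and $G''=F+G-E$. Any two of them define a birational morphism onto the product of their bases, so they are adjacent.

The obstruction in $\Br(k)$ to representing a class by a divisor over $k$ is additive. So the base of $G''$ has class $[B]+[C]=[C']$, and $G''\sim G'$. Hence $G$ and $G'$ are close, and we conclude by Lemmas \ref{l:graph} and~\ref{l:criterion}.
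\end{proof}

\subsection{Degree 4 and index at most 2}

For a conic bundle $X$ of degree $4$ with pencil $F$, we set $G(X)=-K_X-F$. If $X$ carries a link of type IV, then $-K_X$ is the sum of its two pencils, so the second pencil is $G(X)$.

\begin{lemma}\label{l:partner}
If $G(X)$ is nef, then $X$ is a Del Pezzo surface and $G(X)$ is a pencil adjacent to $F$. Otherwise $X_{\bk}$ has two conjugate sections $Z_1,Z_2$ such that every member of $|G(X)|$ is the sum of $Z_1+Z_2$ and a vertical divisor.
\end{lemma}

\begin{proof}
The class $G=G(X)$ satisfies $G^2=0$ and $-K_X\cdot G=F\cdot G=2$. It is effective by Riemann--Roch, and it is positive on vertical curves. If $G$ is nef, then $-K_X=F+G$ is positive on all curves, hence ample, and $G$ defines a second conic bundle.

Otherwise let $Z$ be the Galois orbit of a curve on which $G$ is negative. It is horizontal and lies in the fixed part of $|G|$. Since $Z\cdot F$ is even, it equals $2$. So $G-Z$ is vertical and invariant, say $G-Z=jF$, and $j>0$ because $Z\cdot G=-2j$. Then $Z\cdot(Z+K_X)=-2j-2<-2$, so $Z$ is geometrically reducible.
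\end{proof}

If $X$ and $X'$ have pencil $F$ and are at distance $d$, then \eqref{eq:K} gives
\begin{equation}\label{eq:G}
G(X)+G(X')=-2K_Y+(d-2)F.
\end{equation}

\begin{lemma}\label{l:near}
Assume that $G(X)$ is nef.
\begin{enumerate}
\item If $d=1$ and $G(X')$ is nef, then $G(X)$ and $G(X')$ are adjacent.
\item If $d=2$ and $G(X')$ is nef, then $G(X)\sim G(X')$.
\item If $d=2$, $G(X')$ is not nef and $B$ has no rational point, then $G(X)\sim F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=G(X)$ and $G'=G(X')$.

(1) The class $-2K_Y=F+G+G'$ is nef. It is positive on horizontal curves, and the fibers of $Y\to B$ contain no $(-2)$-curve. So $Y$ is a smooth cubic surface. The class $-K_Y-F$ is that of a line defined over $k$, and it is orthogonal to $G$ and $G'$. Contracting this line gives a quartic Del Pezzo surface of Picard rank $2$ whose pencils are $G$ and $G'$.

(2) This follows from \eqref{eq:G} and Lemma~\ref{l:geiser}(1).

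(3) Here $Y$ is the blow-up of a $2$-point on the intersection of two quadrics $X\subset\PP^4$. The line spanned by this point is not contained in $X$, since $X$ has no rational point. So $|-K_Y|$ is base-point free. By Lemma~\ref{l:geiser}(2) there is an involution $\gamma$ such that $G'-\gamma G$ is effective. By Lemma~\ref{l:partner} the general member of the pencil $\gamma G$ is vertical. Hence $\gamma G=F$.
\end{proof}

\begin{proposition}\label{p:C4}
Let $S$ be birational to a conic bundle of degree $4$, with $\ind(S)\le2$. Then the neighbors of any pencil $F$ lie in at most two orbits of $\Inv_k(S)$, and any two of them are close. Consequently $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
\end{proposition}

\begin{proof}
Let $G(X)$ and $G(X')$ be two neighbors of $F$, and let $d=d(X,X')$. Note that $G(uX')\sim G(X')$ for all $u\in Q^*$.

\emph{First case: $B\simeq\PP^1$.} If $d$ is odd, apply Lemma~\ref{l:RR} with $e=1$. We get $u$ with $d(X,uX')\le1$, so the two neighbors are close by Lemma~\ref{l:near}(1).

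If $d$ is even, take $e=2$, so that $\dim V\ge4$. Suppose that $\dim V_b\ge3$ for some rational point $b\in\Delta$. Then $z(u)=2b$ for some non-zero $u$, and $uX'=X$. Otherwise the spaces $V_b$, for $b\in\Delta(k)$, are at most four subspaces of dimension at most $2$. They do not cover $V$: this is clear if $k$ is infinite, and if $|k|=q$ it follows from $4(q^2-1)<q^4-1$. For $u$ outside these subspaces, the part of $z(u)$ on $\Delta$ has degree $0$ or $2$. So $d(X,uX')\in\{0,2\}$, and $G(X)\sim G(X')$ by Lemma~\ref{l:near}(2).

As the distance is additive modulo $2$, there are at most two orbits of neighbors.

\emph{Second case: $B$ has no rational point.} All distances are even, and we show that all neighbors are equivalent. For any conic bundle $X''$ with pencil $F$, set $P(X'')=G(X'')$ if this class is nef, and $P(X'')=F$ otherwise. If $d(X,X'')\equiv2\pmod4$, we can take $e=2$ in Lemma~\ref{l:RR}, and we get $u$ with $d(X,uX'')\in\{0,2\}$. Then Lemma~\ref{l:near} gives
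\[
G(X)\sim P(X'').
\]
This settles the case $d\equiv2\pmod4$.

Assume $d\equiv0\pmod4$. Since $\ind(S)=2$, some smooth fiber of $X$ contains a closed point of degree $\equiv2\pmod4$. Its image $b\in B$ has even degree. So $\deg b\equiv2\pmod4$, and the fiber over $b$ has a point of odd degree over $k(b)$, hence a $k(b)$-point. Let $X''$ be the elementary transform of $X$ at this point. Both $d(X,X'')=\deg b$ and $d(X',X'')=d\pm\deg b$ are $\equiv2\pmod4$. Therefore $G(X)\sim P(X'')\sim G(X')$.

The last assertion follows from Lemmas \ref{l:graph}, \ref{l:quaternion} and \ref{l:criterion}.
\end{proof}

\subsection{Degree 4 and index 4}

In this subsection $S$ has index $4$ and is birational to a conic bundle of degree $4$. Then the base of a pencil has no rational point, so $k$ is infinite and of characteristic $\ne2$.

\begin{lemma}\label{l:swap}
Let $X$ be a model carrying a link of type IV. In Set-Up~\ref{s:quartic}, write its pencils as $F=-K_X/2+\eps_5$ and $G=-K_X/2-\eps_5$. The following are equivalent:
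\begin{enumerate}
\item $X$ has Picard rank at least $3$ over some quadratic extension of $k$.
\item $\Gamma$ fixes one of the indices $1,\dots,4$.
\item Some $s_I$ defined over $k$ exchanges $F$ and $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involution $s_I$ exchanges $F$ and $G$ exactly when $5\in I$. Then $I\setminus\{5\}$ or its complement in $\{1,\dots,4\}$ is a singleton. So (2) and (3) are equivalent. If $\Gamma$ fixes the index $i\le4$, then a subgroup of index $2$ fixes $\eps_i$, which gives (1).

Assume (1). The span of $\eps_1,\dots,\eps_4$ has no non-zero $\Gamma$-invariant vector, so it contains a vector $w\ne0$ on which $\Gamma$ acts by signs. Let $\delta_1,\dots,\delta_4$ be the differences of the components of the singular fibers of $F$. They form an orthogonal basis of this span. The group $\Gamma$ is transitive on these fibers, because their nodes form a single closed point. So after scaling,
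\[
w=\tfrac12(\pm\delta_1\pm\delta_2\pm\delta_3\pm\delta_4).
\]

By the description of the lines, the $\pm\delta_i$ are the vectors $\pm\eps_1\pm\dots\pm\eps_4$ with one parity of signs. The vectors with the other parity are the differences of the components of the singular fibers of $G$. Computing the half-sums, we see that $w$ is either one of the latter vectors, or one of the $\pm2\eps_i$. In the first case a singular fiber of $G$ would be $\Gamma$-stable, and its node would be a rational point. So $w=\pm2\eps_i$, which gives (2).
\end{proof}

\begin{proposition}\label{p:symmetric}
If $S$ is not exceptional, then $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:swap} adjacent pencils are equivalent. So all pencils are equivalent, and we apply Lemmas \ref{l:quaternion} and \ref{l:criterion}.
\end{proof}

For exceptional surfaces we also need the relations between links \cite[Theorem 3.17]{BFSZ}. They are generated by two kinds of relations. The trivial ones concern inverses and compositions with isomorphisms. An elementary one is attached to a model $Y$ of relative Picard rank $3$ over a point or a curve, with $-K_Y$ relatively ample. It involves only the links dominated by $Y$ over this base.

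\begin{proposition}\label{p:exceptional}
If $S$ is exceptional, then $\Bir_k(S)$ surjects onto a free group of infinite rank.
\end{proposition}

\begin{proof}
Let $X\to B$ be as in the definition of an exceptional surface, with pencil $F$. The action of $\Gamma$ on the components of the singular fibers is the same for all conic bundles with pencil $F$. So all of them keep Picard rank $2$ over quadratic extensions, and none has a section over such an extension. By Lemma~\ref{l:partner}, they are all Del Pezzo surfaces.

\emph{Step 1. These surfaces fall into infinitely many isomorphism classes over $\bk$.}
Embed $B_{\bk}$ as a plane conic. For $p\in B(\bk)\setminus\Delta$, let $X_p$ be the blow-up of the plane at $\Delta\cup\{p\}$. The lines through $p$ give a fibration $X_p\to B_{\bk}$ with singular fibers over $\Delta$. Every quartic Del Pezzo surface over $\bk$ with such a fibration is some $X_p$, and each isomorphism class occurs for finitely many $p$.

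We claim that $X_p$ is obtained from $X_{\bk}$ by an even number of elementary transformations in smooth fibers. Contract one component in each singular fiber of both surfaces. This gives two Hirzebruch surfaces, each with four marked points. Changing one choice if necessary, we may assume that they have the same parity. Over a neighborhood of $\Delta$ they are isomorphic together with their marked points. This isomorphism gives the required sequence.

Fix $p,p'$ with $X_p\not\simeq X_{p'}$. By inserting a transformation and its inverse, we see that for every large even $n$ both surfaces are reached in exactly $n$ steps. Choose such an $n$ which is the degree of an \'etale algebra $K$, a product of fields over which $X$ is rational.

The sequences of $n$ elementary transformations starting from $X_{\bk}$ are parametrized by an irreducible variety $T$. It contains, as a dense open subset, the $n$-tuples of points of $X_{\bk}$ that lie in distinct smooth fibers. On the open subset of $T$ where the result is a Del Pezzo surface, the five-point invariant of Set-Up~\ref{s:quartic} is a non-constant morphism. The Weil restriction $R_{K/k}(X_K)$ is rational over the infinite field $k$. So the $\Gamma$-stable $n$-tuples are dense in $T$, and they meet infinitely many fibers of this morphism. Each such tuple gives a conic bundle over $k$ with pencil $F$, and Step 1 follows.

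\emph{Step 2. Apart from finitely many of these isomorphism classes, no $k$-automorphism exchanges the two pencils.}
A symmetry of $\Delta\cup\{p\}$ maps at least three points of $\Delta$ into $\Delta$, so it belongs to a finite set independent of $p$. A non-trivial element of this set preserves $\Delta\cup\{p\}$ for only finitely many $p$. For the other values of $p$, all automorphisms of $X_p$ are of the form $s_I$, and Lemma~\ref{l:swap} applies.

\emph{Step 3. The neighbors of $F$ lie in finitely many orbits of $\Bir_k(S)$.}
Let $k'$ be the perfect closure of $k(B)$. Since $k$ is algebraically closed in $k'$, the surface $X_{k'}$ still has Picard rank $2$. Its base is $\PP^1$, so its index is at most $2$. By Proposition~\ref{p:C4}, the neighbors of $F$ lie in at most two orbits over $k'$.

Let $G,G'$ be two neighbors in the same orbit over $k'$, with bases $C,C'$ and algebras $Q_G,Q_{G'}$. There is an isomorphism $\alpha\colon C_{k'}\to C'_{k'}$ that respects the singular fibers and the algebras. It matches two sets of four $\bk$-points, so it is algebraic over $k$, hence defined over $k$. The class $\alpha^*[Q_{G'}]-[Q_G]$ is $2$-torsion and dies over $k'(C)$. Purely inseparable extensions have odd degree, so this class is $0$ or the image of $[B]$. Now two pencils with isomorphic bases and corresponding algebras are in the same orbit of $\Bir_k(S)$. So each orbit over $k'$ accounts for at most two orbits over $k$.

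\emph{Step 4. The homomorphism.}
We can now choose pairwise non-isomorphic conic bundles $X_0,X_1,\dots$ with pencil $F$, such that no automorphism of $X_i$ exchanges its pencils, and such that $G(X_i)=g_iG(X_0)$ for some $g_i\in\Bir_k(S)$.

Consider the free group on letters $x_0,x_1,\dots$. To a link of type IV on a surface isomorphic to $X_i$, assign $x_i$ if it goes from the pencil corresponding to $F$ to the other one, and $x_i^{-1}$ otherwise. This is well defined by Step 2. Assign $1$ to all other links and to isomorphisms. The trivial relations are respected.

There is no elementary relation over a point. Indeed, a Del Pezzo model of Picard rank $3$ would be the blow-up of a conic bundle of degree $4$ at a point of degree at most $3$, whereas $\ind(S)=4$. The elementary relations over a curve involve only elementary transformations. So we obtain a homomorphism from $\Bir_k(S)$ to the free group.

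Up to inversion, $g_i$ factors as the link from $G(X_0)$ to $F$, some elementary transformations, the link from $F$ to $G(X_i)$, and further elementary transformations. Its image is thus $(x_0^{-1}x_i)^{\pm1}$. So the image of $\Bir_k(S)$ is not finitely generated, and it is free by the Nielsen--Schreier theorem.
\end{proof}

\begin{example}\label{e:generic}
Let $k=\Q(a_{ij})$, with independent variables $a_{ij}$ for $0\le i\le j\le4$. We show that the surface $X\subset\PP^4$ given by
\[
x_0^2+x_1^2+x_2^2+x_3^2=\sum a_{ij}x_ix_j=0
\]
is exceptional. The first equation defines a cone $\mathcal C$ over $\Q$. Its discriminant is a square, so its two families of planes cut out two invariant classes of conics on $X$.

The total space of the family of surfaces over $\mathbb A^{15}$ is a vector bundle over $\mathcal C$. So all cycles on $X$ come from cycles on $\mathcal C$, up to rational equivalence. In particular $X$ has Picard rank $2$, and the degree of any zero-cycle on $X$ is twice the degree of a $1$-cycle on $\mathcal C$. The latter is even, because a hyperplane section avoiding the vertex has no real point. So $\ind(X)=4$.

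The four other singular quadrics containing $X$ correspond to the roots of a quartic polynomial. This polynomial is irreducible, since it specializes to the characteristic polynomial of the generic symmetric $4\times4$ matrix. We conclude by Lemma~\ref{l:swap}.
\end{example}

\section{Del Pezzo surfaces}\label{s:dp}

We now go through the remaining rows of Table~\ref{tab}, starting with the easiest ones. We then consider the surfaces of index divisible by $3$, and assemble the proof of the theorem.

\subsection{Small degree}

\begin{proposition}\label{p:small}
Assume that $S$ is birational to a Del Pezzo surface of Picard rank $1$ and degree at most $4$, or to a conic bundle of degree at most $2$. Then $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
\end{proposition}

\begin{proof}
All links of type II or IV come from Geiser or Bertini involutions. If $S$ has no pencil, then all Mori models are equivalent and have a finite automorphism group, so Lemma~\ref{l:criterion} applies.

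Otherwise, by Lemma~\ref{l:quaternion}, it is enough to show that all pencils are equivalent. By Theorem~\ref{t:links} we only have to compare the pencils obtained by blowing up two distinct rational points $x,y$ on the same quartic Del Pezzo surface $X$. These are $F_x=-K_X-2E_x$ and $F_y=-K_X-2E_y$. On the blow-up $Y$ of both points we have $K_Y^2=2$ and $F_x+F_y=-2K_Y$. So $F_x\sim F_y$ by Lemma~\ref{l:geiser}(1).
\end{proof}

\subsection{Degrees 8 and 6}

\begin{proposition}\label{p:D8}
If $S$ is not rational and is birational to a Del Pezzo surface $X$ of degree $8$ and Picard rank $1$, then $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
\end{proposition}

\begin{proof}
The surface $X$ is the Weil restriction of a conic $C$ over a quadratic extension $L$. The subgroup $\Aut_L(C)$ has index at most $2$ in $\Aut_k(X)$, and it is generated by involutions by Lemma~\ref{l:quaternion}. It remains to show that all Del Pezzo models of Picard rank $1$ are equivalent.

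Two such models that are linked to conic bundles with the same pencil are equivalent by Corollary~\ref{c:C6}. Apart from Geiser and Bertini links, this leaves the links with $(n,e)=(8,4)$. Let $Y$ be the quartic surface of such a link, and let $D$ be the pull-back of the class of bidegree $(1,1)$ from one end. Then $D+K_Y$ is a $\Gamma$-invariant root, which we may write as $\eps_4+\eps_5$. So $\{4,5\}$ is $\Gamma$-stable, and $s_{\{4,5\}}$ is defined over $k$. It acts non-trivially on the rank $2$ lattice $\Pic(Y_{\bk})^\Gamma$, hence it exchanges the two contractions of $Y$.
\end{proof}

\begin{proposition}\label{p:D6}
Assume that $S$ is not rational, has index prime to $3$, and is birational to a Del Pezzo surface $X$ of degree $6$ and Picard rank $1$. Then $\Inv_k(S)$ has finite index in $\Bir_k(S)$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is transitive on the six lines of $X_{\bk}$. Their complement $U$ is a torsor under a torus $T$, and $T(k)$ has finite index in $\Aut_k(X)$. Since $U$ has no rational point, its index is not $1$. So $U$ carries a zero-cycle $c$ of degree $2$, and $\ind(S)=2$. In additive notation, $\iota\colon x\mapsto c-x$ is an involution defined over $k$, and so is $t\iota$ for all $t\in T(k)$. Hence $T(k)\subset\Inv_k(S)$. By Lemma~\ref{l:criterion}, it is enough to prove that $gH\sim H$ for all $g\in\Bir_k(S)$, where $H=-K_X$.

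Apart from Geiser links, the only links start with the blow-up of a $2$-point $P$. Every $2$-point gives such a link. Indeed $P$ meets no line, since the lines meeting it would form a proper $\Gamma$-stable set. If both components of $P$ were on a conic of one of the three geometric pencils, this would hold for all three, whereas conics of different pencils meet only once.

Write $H=L+L'$, where $L,L'$ define the two contractions $X_{\bk}\to\PP^2$. Let $K(X)$ be the quadratic extension of $k$ that fixes $L$. Let $E_1$ be the exceptional divisor of $P$. The link contracts the two curves $L-E_1$ and $L'-E_1$, whose sum we denote by $E_1'$. It ends at a model $X_1$ with class $H_1=2H-3E_1$, which we call a neighbor of $H$. The components of $E_1'$ are defined over $K(X)$, and by symmetry $K(X_1)\simeq k(P)$.

\emph{Claim 1. If $k(P)\simeq K(X)$, then $H_1\sim H$.}
Use Set-Up~\ref{s:quartic} on the blow-up of $P$. The differences of the three pencils of $X_{\bk}$ span a lattice of type $A_2$, which we may take to be $\langle\eps_1-\eps_2,\eps_2-\eps_3\rangle$. The root $L-L'$ and the difference of the components of $E_1$ are orthogonal to this lattice and to each other. So up to sign they are $\eps_4+\eps_5$ and $\eps_4-\eps_5$. By assumption $\Gamma$ acts on both by the same character, hence it fixes the index $5$. Thus $s_{\{1,2,3,4\}}$ is defined over $k$. It negates the vector $\eps_1+\eps_2+\eps_3$, which spans the invariants of $D_5$, and so it exchanges $H$ and $H_1$.

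\emph{Claim 2. Any two neighbors $H_1,H_2$ of $H$ are close.}
Let $P_1\ne P_2$ be the corresponding points. If $P_2$ lies on $E_1'$, then $k(P_2)\simeq K(X)$. In this case $H_2\sim H$ by Claim 1, and $H$ is a neighbor of $H_1$. Otherwise $P_2$ is also a $2$-point of $X_1$, and it gives a neighbor $H'=2H_1-3E_2$ of $H_1$. On the blow-up $Y$ of $X$ at $P_1$ and $P_2$ we have
\[
K_Y^2=2,\qquad -K_Y\cdot H_2=6,\qquad H_2+H'=-6K_Y.
\]
So $H_2\sim H'$ by Lemma~\ref{l:geiser}(1).

Now let $g\in\Bir_k(S)$. By Claim 2 and Lemma~\ref{l:graph}, the class $gH$ is equivalent to $H$ or to a neighbor $H_1$. In the second case $X_1\simeq X$, so $k(P)\simeq K(X_1)\simeq K(X)$, and $H_1\sim H$ by Claim 1.
\end{proof}

\subsection{Index divisible by 3}

Here we compare Euler characteristics modulo the index, in the spirit of \cite{ELW}.

\begin{proposition}\label{p:three}
If $3$ divides $\ind(S)$, then $\Bir_k(S)$ contains no involution.
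\end{proposition}

\begin{proof}
Suppose that $\iota$ is an involution, and let $W$ be a surface with function field $k(S)^\iota$. It is separably unirational over $\bk$, so $\chi(\mathcal O_W)=1$. Since $\ind(S)$ divides $2\ind(W)$, every closed point of $W$ has degree divisible by $3$.

Let $\pi\colon Z\to W$ be the normalization of $W$ in $k(S)$. It is finite and flat of degree $2$, so $\mathcal L=\pi_*\mathcal O_Z/\mathcal O_W$ is a line bundle. Intersection numbers on $W$ are degrees of zero-cycles, so Riemann--Roch gives
\[
\chi(\mathcal O_Z)=2+\tfrac12\,\mathcal L\cdot(\mathcal L-K_W)\equiv2\pmod3.
\]
On the other hand, let $\rho\colon Z'\to Z$ be a resolution of singularities. The sheaf $R^1\rho_*\mathcal O_{Z'}$ is supported on closed points of degree divisible by $3$. Hence $\chi(\mathcal O_Z)\equiv\chi(\mathcal O_{Z'})=1\pmod3$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

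(1) If $S$ is rational, then $\Inv_k(S)=\Bir_k(S)$ by \cite[Theorem 1.1]{LS}. Otherwise $S$ belongs to a row of Table~\ref{tab}. The index of a conic bundle divides $4$, so the second row is covered by Propositions \ref{p:C4} and \ref{p:symmetric}. The other rows are covered by Propositions \ref{p:C8}, \ref{p:small}, \ref{p:D8} and \ref{p:D6}.

(2) A free group is torsion-free, so the homomorphism of Proposition~\ref{p:exceptional} is trivial on $\Inv_k(S)$.

(3) The first assertion is Proposition~\ref{p:three}. The index of a surface divides its degree, so a Mori model $X$ of $S$ is a Del Pezzo surface of degree $3$, $6$ or $9$. In degree $3$ there is no point of degree $1$ or $2$, hence no link, and $\Bir_k(S)=\Aut_k(X)$ is finite. In degrees $6$ and $9$, the identity component of the automorphism group of $X$ is a non-trivial connected reductive group. The field $k$ is infinite, because varieties over finite fields have index $1$. So $\Aut_k(X)$ is infinite. \qed

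\begin{remark}\label{r:six}
One cannot replace ``finite index'' by ``index $1$'' in the theorem, even when there is a rational point. Let $f$ be a general complex binary sextic. Over $k=\mathbf C(a)$, consider the Del Pezzo surface $S$ of degree $1$ given by $w^2=z^3+af(x,y)$. Some element of $\Gamma$ acts on its Picard group as the Bertini involution, so $S$ has Picard rank $1$ and admits no link. Then $\Bir_k(S)=\Aut_k(S)\simeq\Z/6\Z$, and $\Inv_k(S)$ has index $3$.
\end{remark}

\end{document}
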